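\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand\bbC{\mathbb{C}}
\newcommand\bbR{\mathbb{R}}
\newcommand\fd{\mathfrak{d}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\sfD{\mathsf{D}}
\newcommand\sfN{\mathsf{N}}
\newcommand\sfZ{\mathsf{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
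\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Multiply-transitive $(2,3,5)$-distributions]
{A short proof of the classification of\\ multiply-transitive $(2,3,5)$-distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartan's 1910 list of multiply-transitive $(2,3,5)$-distributions lacks one model. In 2022, D.~The proved that the amended list is complete and found the Cartan connection and full curvature of each entry. His proof uses a 24-dimensional curvature module and, in the branch that Cartan missed, computer algebra. We prove the same theorem without either. Classifying the symmetry algebras before embedding them in $\operatorname{Lie}(G_2)$, we find that each of the two one-parameter families is encoded by a quadratic polynomial, and that the isolated model is forced by Morozov's lemma on $\fsl_2$-triples. The real classification follows from the same arguments.
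\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This article gives a proof, checkable by hand, of the classification of multiply-transitive $(2,3,5)$-distributions in its Cartan-theoretic form.

A rank 2 distribution on a 5-manifold is a {\sl $(2,3,5)$-distribution} if one round of Lie brackets raises its rank to 3 and a second round raises it to 5. It is {\sl multiply-transitive} if its symmetry algebra is transitive and has non-zero isotropy. Cartan \cite{Car1910} attached to such a distribution a binary quartic, which vanishes only for the flat model with symmetry algebra $\fg = \operatorname{Lie}(G_2)$. Over $\bbC$ he found two families of non-flat multiply-transitive models. They are now labelled $\sfN.7$ and $\sfD.6$, after the root type of the quartic ($\sfN$ for a quadruple root, $\sfD$ for two double roots) and the symmetry dimension. A further model $\sfN.6$ was found a century later by Strazzullo \cite{Str2009} and Doubrov--Govorov \cite{DG2013}, and the latter authors announced that nothing else is missing. Real forms were treated by Willse \cite{Willse2019} and, through normal forms, in lectures of Zhitomirskii \cite{Zhi2021}.

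A proof of completeness was given by The \cite{The2022}. Homogeneous distributions are encoded there by {\sl algebraic models}: the symmetry algebra $\ff$ is realized as a subspace of $\fg$, and the curvature is the difference between the brackets of $\fg$ and $\ff$. The main result, \cite[Thm.~4.1]{The2022}, lists the non-flat maximal multiply-transitive algebraic models, and is Theorem \ref{T:main} below. Its proof first confines the curvature to an explicit 24-dimensional module, using a theorem of \v{C}ap \cite{Cap2005}. It then solves for the subspace and the curvature together. In the $\sfN.6$ branch this leaves thirteen unknowns, and the Jacobi identities are evaluated in {\tt Maple}. We know of no later proof; for example, \cite{HT2024} explains several consequences of the list conceptually, but quotes the list itself.

An algebraic model is determined by its underlying filtered Lie algebra (Lemma \ref{L:rigid}). So we may forget the embedding in $\fg$ while classifying, and this has the following effects.
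\begin{itemize}
\item No curvature coefficient is ever an unknown. \v{C}ap's theorem, the curvature module and the normalizations in each branch are not needed.
\item If the isotropy contains a semisimple element, its eigenspaces grade $\ff$. A non-flat maximal $\ff$ is then determined by the characteristic polynomial of one operator.
\item If the isotropy is spanned by a nilpotent element $N$, then $\ad_N^2$ applied to a generator gives a multiple of $N$. If the multiple is zero, $\ff$ is not maximal. Otherwise $\ff$ contains $\fsl_2$, and its brackets can be read off from Schur's lemma.
\end{itemize}
The formulas in the theorem still have to be confirmed, but this is a substitution with nothing to solve for (Proposition \ref{P:models}). Beyond elementary Lie theory, we quote only Kostant's theorem and Morozov's lemma.

Several ingredients are borrowed. The notation and the entries of Tables \ref{F:models} and \ref{F:brackets} are from \cite{The2022}. The two lemmas of \S\ref{S:AM} are known, and we prove them to keep the argument self-contained. The first goes back to \cite{Car1910}, and in this form to \cite{KT2017,The2021}. The second is the homogeneous case of the uniqueness of normal Cartan connections \cite{Tan1979,CS2009}. Searching for homogeneous distributions among filtered deformations of graded Lie algebras is an established strategy \cite{Kru2012,KT2017,Gutt2016}. The algebras that we arrive at are of course known as well: see \cite{Car1910,DG2013,Willse2019}, and \cite{Kru2012,DK2014} for the description of $\sfN.7$ by the spectrum of a derivation of the Heisenberg algebra. Our contribution is the completeness argument of \S\S\ref{S:typeN}--\ref{S:typeD}.

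%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on $G_2$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Brackets and grading} \label{S:G2}

We work over $\bbC$ until \S\ref{S:real}. Take the basis $\sfZ_1,\sfZ_2,e_{mn},f_{mn}$ of $\fg$ used in \cite{The2022}. The commuting elements $(\sfZ_1,\sfZ_2)$ act with eigenvalues $(m,n)$ on $e_{mn}$ and $(-m,-n)$ on $f_{mn}$. The non-zero brackets among the $e_{mn}$ are
\[
[e_{01},e_{10}] = -e_{11}, \quad [e_{01},e_{31}] = e_{32}, \quad [e_{10},e_{11}] = 2e_{21}, \quad [e_{10},e_{21}] = -3e_{31}, \quad [e_{11},e_{21}] = 3e_{32}.
\]
The $f_{mn}$ satisfy the same relations with the right sides negated. With $h := -\sfZ_1+2\sfZ_2$, the mixed brackets are
\[
\begin{array}{c|cccccc}
[\cdot,\cdot] & f_{01} & f_{10} & f_{11} & f_{21} & f_{31} & f_{32}\\ \hline
e_{01} & h & \cdot & f_{10} & \cdot & \cdot & -f_{31}\\
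e_{10} & \cdot & 2\sfZ_1-3\sfZ_2 & -3f_{01} & -2f_{11} & f_{21} & \cdot\\
e_{11} & e_{10} & -3e_{01} & -\sfZ_1+3\sfZ_2 & 2f_{10} & \cdot & -f_{21}\\
e_{21} & \cdot & -2e_{11} & 2e_{10} & \sfZ_1 & -f_{10} & f_{11}\\
e_{31} & \cdot & e_{21} & \cdot & -e_{10} & \sfZ_1-\sfZ_2 & f_{01}\\
e_{32} & -e_{31} & \cdot & -e_{21} & e_{11} & e_{01} & \sfZ_2
\end{array}
\]
The eigenspaces of $\ad_{\sfZ_1}$ give a grading $\fg = \fg_{-3} \oplus \dots \oplus \fg_3$. Put $\fg^i := \bigoplus_{j \geq i} \fg_j$, $\fp := \fg^0$ and $\fp_+ := \fg^1$. The negative part $\fg_-$ is the free 3-step nilpotent Lie algebra on $\fg_{-1} = \langle f_{10},f_{11} \rangle$, and no non-zero element of $\fp$ commutes with $\fg_{-1}$. The stabilizer of $\fp$ in $\Aut(\fg)$ is $P = G_0 \ltimes \exp(\ad \fp_+)$, where $G_0 \cong \operatorname{GL}(\fg_{-1})$ preserves the grading.

\subsection{Kostant's theorem}

The cochains $\bigwedge^k \fg_-^* \otimes \fg$ are graded by $\sfZ_1$ and carry the Lie algebra cohomology differential $\partial$. The Killing form identifies $\fg_-^* \cong (\fg/\fp)^*$ with $\fp_+$. Up to a common factor, the basis dual to $(f_{10},f_{11},f_{21},f_{31},f_{32})$ is
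\[
(\xi_1,\dots,\xi_5) := (e_{10},\,e_{11},\,e_{21},\,3e_{31},\,3e_{32}).
\]
So the cochains also carry the $P$-equivariant homology differential $\partial^*$. For $k=2$,
\begin{equation} \label{E:codiff}
\partial^*(\xi \wedge \eta \otimes v) = \xi \otimes [\eta,v] - \eta \otimes [\xi,v] - [\xi,\eta] \otimes v.
\end{equation}
Both differentials preserve degrees. Kostant's theorem \cite{Kos1961} gives the following facts; see also \cite[\S3.3, \S4.3.2]{CS2009}.
\begin{enumerate}
\item[(K1)] $\im\partial \cap \ker\partial^* = 0$, and $\ker\partial \cap \ker\partial^* \cong H^\bullet(\fg_-,\fg)$ as $G_0$-modules.
\item[(K2)] $H^1(\fg_-,\fg)$ vanishes in positive degrees.
\item[(K3)] $H^2(\fg_-,\fg)$ is the $G_0$-module of quartic forms on $\fg_{-1}$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic models and their filtered Lie algebras} \label{S:AM}
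%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Definitions}

Evaluating the normal Cartan connection of a homogeneous distribution on its symmetries, at one point of the Cartan bundle, produces the following object \cite{Ham2007,The2021,The2022}.

\begin{defn}
An {\sl algebraic model} is a subspace $\ff \subset \fg$ with $\ff+\fp = \fg$, filtered by $\ff^i := \ff \cap \fg^i$ and equipped with a Lie bracket $[\cdot,\cdot]_\ff$, whose {\sl curvature} $\kappa(x,y) := [x,y]-[x,y]_\ff$ has these properties:
\begin{enumerate}
\item $\kappa(\ff^0,\cdot) = 0$, so that $\kappa \in \bigwedge^2(\fg/\fp)^* \otimes \fg$;
\item $\kappa$ has only components of positive degree ({\sl regularity}), and $\partial^*\kappa = 0$ ({\sl normality}).
\end{enumerate}
The model is {\sl flat} if $\kappa = 0$ and {\sl multiply-transitive} if $\ff^0 \neq 0$. It is {\sl maximal} if there is no algebraic model $\ff' \supsetneq \ff$ whose bracket extends that of $\ff$.
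\end{defn}

The group $P$ acts on algebraic models, and $\fg$ itself is a flat one. By regularity, $\ff$ is a filtered Lie algebra and $\fs := \gr(\ff)$ is a graded subalgebra of $\fg$ containing $\fg_-$.

\begin{defn}
A {\sl $(2,3,5)$-algebra} is a filtered Lie algebra $\ff = \ff^{-3} \supset \dots \supset \ff^0 \supset \ff^1 = 0$ with $\gr(\ff) \cong \fg_- \oplus \fs_0$ for some subalgebra $\fs_0 \subset \fg_0$. A {\sl morphism} $\ff \to \ff'$ between $(2,3,5)$-algebras or algebraic models is a Lie algebra homomorphism that maps $\ff^0$ into $\ff'^0$ and $\ff^{-1}$ into $\ff'^{-1}$, and induces a bijection $\ff^{-1}/\ff^0 \to \ff'^{-1}/\ff'^0$.
\end{defn}

If $Y_1,Y_2$ is a basis of $\ff^{-1}$ modulo $\ff^0$, then
\begin{equation} \label{E:basis}
Y_1, \quad Y_2, \quad Y_3 := [Y_1,Y_2]_\ff, \quad Y_4 := [Y_1,Y_3]_\ff, \quad Y_5 := [Y_2,Y_3]_\ff
\end{equation}
is a basis of $\ff$ modulo $\ff^0$ adapted to the filtration. In particular, morphisms respect the whole filtration.

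\subsection{The isotropy}

\begin{lemma} \label{L:iso}
Let $\ff$ be a non-flat algebraic model. Then $\ff$ is a $(2,3,5)$-algebra, and the lowest non-zero component $\phi$ of $\kappa$ is a quartic annihilated by $\fs_0$. If $\ff^0 \neq 0$, then its action on the plane $\ff^{-1}/\ff^0$ is, in a suitable basis, one of the following.
\begin{enumerate}
\item[$(\mathsf{III})$] $\ff^0 = \langle T \rangle$ with $T = \operatorname{diag}(1,-3)$.
\item[$(\sfD)$] $\ff^0 = \langle T \rangle$ with $T = \operatorname{diag}(1,-1)$.
\item[$(\sfN_s)$] $\ff^0 = \langle T \rangle$ or $\langle T,N \rangle$, with $T = \operatorname{diag}(0,1)$ and $N = \left(\begin{smallmatrix} 0&0\\1&0 \end{smallmatrix}\right)$.
\item[$(\sfN_n)$] $\ff^0 = \langle N \rangle$ with $N = \left(\begin{smallmatrix} 0&0\\1&0 \end{smallmatrix}\right)$.
\end{enumerate}
The roots of $\phi$ have multiplicities $(3,1)$, $(2,2)$, $(4)$ and $(4)$ respectively.
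\end{lemma}

\begin{proof}
Subtracting the Jacobi identities of $\fg$ and $\ff$ gives
\[
\textstyle\sum_{\rm cyc} \big( [x,\kappa(y,z)] + \kappa(x,[y,z]_\ff) \big) = 0, \qquad x,y,z \in \ff.
\]
Take leading terms. For three arguments of negative degree we get $\partial\phi = 0$, and for $x \in \ff^0$ we get $\fs_0 \cdot \phi = 0$. As $\partial^*\phi = 0$, (K1) and (K3) identify $\phi$ with a non-zero quartic.

Suppose that $\fs_1 \neq 0$. Using $G_0$, we may assume $e_{10} \in \fs_1$. Then $\fs_0 \supset [e_{10},\fg_{-1}] = \langle f_{01}, 2\sfZ_1-3\sfZ_2 \rangle$. The only quartics killed by $f_{01}$ are the multiples of $(f_{10}^*)^4$, and $2\sfZ_1-3\sfZ_2$ acts on these by $8$. This contradiction shows $\fs_1 = 0$. Since $[\fs_k,\fg_{-1}] \subset \fs_{k-1}$, also $\fs_2 = \fs_3 = 0$, so $\ff^1 = 0$.

A non-zero element of $\fs_0$ is not a scalar, and it preserves each root line of $\phi$. So $\phi$ has at most two distinct roots, and equals $x^3y$, $x^2y^2$ or $x^4$ in suitable coordinates. The annihilators of the first two are given in $(\mathsf{III})$ and $(\sfD)$. That of $x^4$ is $\langle T,N \rangle$, and $(\sfN_s)$, $(\sfN_n)$ list its non-zero subalgebras up to conjugacy.
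\end{proof}

\subsection{Rigidity}

\begin{lemma} \label{L:rigid}
Let $\Phi : \ff \to \ff'$ be a morphism of algebraic models, where $\ff^1 = 0$. Then $\Phi = p|_\ff$ for a unique $p \in P$. In particular, $p \cdot \kappa = \kappa'$.
\end{lemma}

\begin{proof}
We may move $\ff'$ and $\Phi$ by elements of $P$, and we aim to reach $\Phi = \id$. Using $G_0$, make $\gr(\Phi)$ the identity on $\fg_{-1}$. It is then the identity on $\fg_-$ and on $\fs_0$. So $\delta := \Phi-\id$ satisfies $\delta(\ff^i) \subset \fg^{i+k}$ for some $k \geq 1$ and all $i$. Let $\delta_k : \fs \to \fg$ be the induced map of degree $k$. For $x,y \in \ff$,
\begin{equation} \label{E:compare}
\kappa'(\Phi x,\Phi y) - \kappa(x,y) = [\delta x,y] + [x,\delta y] - \delta[x,y]_\ff + [\delta x,\delta y].
\end{equation}
By regularity of $\kappa'$, the left side equals $(\kappa'-\kappa)(x,y)$ up to terms of degree greater than $k$. Hence $\partial(\delta_k|_{\fg_-})$ is the degree $k$ component of $\kappa'-\kappa$. This lies in $\ker\partial^*$, so it is zero by (K1). By (K2), $\delta_k = \ad_v$ on $\fg_-$ for some $v \in \fg_k$. After applying $\exp(-\ad_v)$, we have $\delta_k|_{\fg_-} = 0$.

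For $x \in \ff^0$ the left side of \eqref{E:compare} vanishes. Its leading terms now give $[\delta_k(\fs_0),\fg_-] = 0$, so $\delta_k = 0$. We may therefore replace $k$ by $k+1$, and after finitely many steps $\delta = 0$.

Finally, if $p \in P$ fixes $\ff$ pointwise, then $p = \exp(\ad_v)$ with $v \in \fp_+$. The lowest component of $v$ commutes with $\fg_-$, so $v = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex classification} \label{S:MT}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[{\cite[Thm.~4.1]{The2022}}] \label{T:main}
Up to the action of $P$, the non-flat maximal multiply-transitive algebraic models are exactly the models $\sfN.7_c$ $(c \in \bbC)$, $\sfN.6$ and $\sfD.6_a$ $(a \in \bbC)$ of Table \ref{F:models}, taken with $b=1$. The only equivalences among them are $\sfN.7_c \cong \sfN.7_{-c}$ and $\sfD.6_a \cong \sfD.6_{-a}$.
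\end{theorem}

\begin{table}[ht]
\small
\[
\renewcommand\arraystretch{1.15}
\begin{array}{|c|l|l|} \hline
\text{Label} & \text{Basis of } \ff & \text{Non-zero } \kappa_{ij} := \kappa(X_i,X_j), \ i<j\\ \hline\hline
\sfN.7_c &
\begin{array}{@{}l@{}}
\sfZ_2, \quad X_0 = f_{01}, \quad X_1 = f_{10}+ce_{10},\\
X_2 = f_{11}, \ X_3 = f_{21}, \ X_4 = f_{31}, \ X_5 = f_{32}
\end{array} &
\kappa_{14} = bf_{01}\\ \hline
\sfN.6 &
\begin{array}{@{}l@{}}
X_0 = f_{01}\\
X_1 = f_{10}+e_{01}+6e_{10}+2e_{32}\\
X_2 = f_{11}-h+2e_{31}\\
X_3 = f_{21}+9e_{10}+2e_{21}\\
X_4 = f_{31}-2\sfZ_1+\sfZ_2-e_{11}-4e_{31}\\
X_5 = f_{32}-e_{10}
\end{array} &
\begin{array}{@{}l@{}}
\kappa_{14} = 42f_{01}-30e_{10}-20e_{21}+8e_{32}\\
\kappa_{24} = -\kappa_{15} = 4e_{31}\\
\kappa_{34} = 60f_{01}-40e_{10}-24e_{21}+6e_{32}\\
\kappa_{35} = -6e_{31}\\
\kappa_{45} = 20f_{01}-12e_{10}-6e_{21}
\end{array}\\ \hline
\sfD.6_a &
\begin{array}{@{}l@{}}
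X_0 = h\\
X_1 = f_{10}+ae_{11}+be_{32}\\
X_2 = f_{11}+ae_{10}+be_{31}\\
X_3 = f_{21}+(a^2+b)e_{21}\\
X_4 = f_{31}+be_{11}+a(a^2+\frac b3)e_{32}\\
X_5 = f_{32}+be_{10}+a(a^2+\frac b3)e_{31}
\end{array} &
\begin{array}{@{}l@{}}
\kappa_{14} = 4be_{01}, \quad \kappa_{25} = 4bf_{01}\\
\kappa_{24} = -\kappa_{15} = 4bh+\frac43 ab\,e_{21}\\
\kappa_{34} = \frac83 ab\,e_{11}-2a^2b\,e_{32}\\
\kappa_{35} = -\frac83 ab\,e_{10}+2a^2b\,e_{31}\\
\kappa_{45} = \frac43 ab\,h+2a^2b\,e_{21}
\end{array}\\ \hline
\end{array}
\]
\caption{The algebraic models. The auxiliary parameter $b$ vanishes in the flat cases.}
\label{F:models}
\end{table}

In \S\ref{S:families} we identify the Lie algebras behind this table. In \S\S\ref{S:typeIII}--\ref{S:typeD} we go through the cases of Lemma \ref{L:iso}, each time finding a morphism to one of these algebras or to $\fg$. The theorem is deduced in \S\ref{S:proof}.

\subsection{Three families of Lie algebras} \label{S:families}

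Let $q$ be a monic quadratic polynomial and let $\varepsilon \in \bbC$. Brackets not mentioned below are zero.

\begin{itemize}
\item[$\fn(q)$:] Let $V_q := \bbC[t]/(q(t^2))$. Let $\omega_q(u,v)$ be the $t^3$-coefficient of $u(-t)v(t)$ in the basis $1,t,t^2,t^3$. This form is skew, and $\omega_q(tu,v)+\omega_q(u,tv) = 0$. Extend the Heisenberg algebra $V_q \oplus \langle U \rangle$, where $[u,v] = \omega_q(u,v)U$, by the commuting derivations $T,X$ given by
\[
[T,v] = v, \quad [T,U] = 2U, \quad [X,v] = tv \qquad (v \in V_q).
\]
Put $\ff^0 = \langle T,1 \rangle$ and $\ff^{-1} = \langle T,1,X,t \rangle$.

\item[$\fm(\varepsilon)$:] Let $(E,H,F)$ be a standard basis of $\fsl_2$, acting on $\langle Q_+,Q_- \rangle$ by $[H,Q_\pm] = \pm Q_\pm$, $[E,Q_-] = Q_+$ and $[F,Q_+] = Q_-$. Adjoin a central element $U$ with $[Q_+,Q_-] = \varepsilon U$. Put $\ff^0 = \langle E \rangle$ and $\ff^{-1} = \langle E,H,F+Q_++U \rangle$.

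\item[$\fd(q)$:] Take the Lie algebra over the ring $\bbC[t]/(q(t))$ with basis $E,H,F$ and
\[
[H,E] = E, \quad [H,F] = -F, \quad [E,F] = tH.
\]
Regard it as a 6-dimensional Lie algebra over $\bbC$. Put $\ff^0 = \langle H \rangle$ and $\ff^{-1} = \langle H,E,F \rangle$.
\end{itemize}

\begin{prop} \label{P:models}
For all $a,b,c$, the three rows of Table \ref{F:models} are algebraic models. As $(2,3,5)$-algebras they are, respectively,
\[
\fn\big((t-c)(t-9c)+6b\big), \qquad \fm(8), \qquad \fd\big((t-a)(t-9a)-36b\big).
\]
In particular, every $\fn(q)$ and every $\fd(q)$ underlies an algebraic model.
\end{prop}

\begin{proof}
Identify the vector spaces as follows, with $\sfZ_2 = -T$ in the first case.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|cccccc}
 & X_0 & X_1 & X_2 & X_3 & X_4 & X_5\\ \hline
\fn & 1 & X & -t & \frac12(t^2-3c) & \frac16(t^3-7ct) & -\frac16 U\\
\fm & E & F+Q_++U+12E & H & U+\frac32 Q_++15E & \frac12 Q_--H & -\frac12 Q_+-E\\
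\fd & H & E & F & \frac12(3a-t)H & \frac16(t-7a)E & \frac16(t-7a)F
\end{array}
\]
This matches $\ff^0$ and $\ff^{-1}$, and gives $\ff$ the Lie bracket in Table \ref{F:brackets}. For $\sfN.7_c$, the element $\sfZ_2$ has eigenvalues $(-1,0,-1,-1,-1,-2)$ on $X_0,\dots,X_5$ for both brackets.

\begin{table}[ht]
\small
\[
\begin{array}{|c||c|c|c|} \hline
ij & \sfN.7_c & \sfN.6 & \sfD.6_a\\ \hline\hline
01 & X_2 & X_2 & X_1\\
02 & \cdot & -2X_0 & -X_2\\
03 & \cdot & \cdot & \cdot\\
04 & -X_5 & X_0-X_5 & X_4\\
05 & \cdot & \cdot & -X_5\\ \hline
12 & -3cX_0-2X_3 & -18X_0+2X_1-2X_3 & 3aX_0-2X_3\\
13 & -2cX_2+3X_4 & -12X_2+3X_4 & 2aX_1+3X_4\\
23 & -3X_5 & 27X_0-3X_5 & -2aX_2-3X_5\\ \hline
14 & -bX_0+cX_3 & -42X_0-2X_1+6X_3 & \cdot\\
15 & \cdot & -X_4 & 6bX_0-aX_3\\
24 & \cdot & -X_2-X_4 & -6bX_0+aX_3\\
25 & \cdot & -X_0+X_5 & \cdot\\
34 & \cdot & -60X_0+6X_3 & -(a^2+3b)X_1\\
35 & \cdot & \cdot & (a^2+3b)X_2\\
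45 & \cdot & -24X_0+2X_3+4X_5 & a(a^2-b)X_0-2bX_3\\ \hline
\end{array}
\]
\caption{The brackets $[X_i,X_j]_\ff$}
\label{F:brackets}
\end{table}

Expanding $[X_i,X_j]$ in $\fg$ by \S\ref{S:G2} gives the entry of Table \ref{F:brackets} plus the $\kappa_{ij}$ of Table \ref{F:models}. The longest instance is in $\sfN.6$:
\begin{align*}
[X_1,X_4] &= (6f_{21}+2e_{01}) + (-2f_{10}-e_{01}+12e_{10}+8e_{32}) - (3e_{01}+12e_{21}) + (4e_{21}-4e_{32})\\
&= (-42X_0-2X_1+6X_3) + (42f_{01}-30e_{10}-20e_{21}+8e_{32}).
\end{align*}
Thus $\kappa(\ff^0,\cdot) = 0$, and $\kappa$ is regular because its values lie in $\fp$.

It remains to check normality. We have $\kappa_{ij} = 0$ for $i,j \leq 3$, and $\xi_4,\xi_5$ are central in $\fp_+$. So the last term of \eqref{E:codiff} never contributes, and $\partial^*\kappa = 0$ says that $\nu_i := \sum_j [\xi_j,\kappa_{ij}]$ vanishes for $i = 1,\dots,5$. For $\sfN.7_c$ every summand is zero. For $\sfN.6$ the only non-zero summands occur in $\nu_4 = (-60+120-60)e_{31} = 0$. For $\sfD.6_a$ they occur in
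\begin{align*}
\nu_1 &= -12be_{32}+12be_{32} = 0, & \nu_4 &= -4be_{11}+(4be_{11}-4ab\,e_{32})+8ab\,e_{32}-4ab\,e_{32} = 0,\\
\nu_2 &= 12be_{31}-12be_{31} = 0, & \nu_5 &= (4be_{10}-4ab\,e_{31})-4be_{10}+8ab\,e_{31}-4ab\,e_{31} = 0. \qedhere
\end{align*}
\end{proof}

By a {\sl rescaling} of $q$ we mean $\lambda^2q(t/\lambda)$ with $\lambda \neq 0$. Its effect on the parameters is
\begin{equation} \label{E:scale}
(c,b) \mapsto (\lambda c,\lambda^2b), \qquad (a,b) \mapsto (\lambda a,\lambda^2b).
\end{equation}
In the next three subsections $\ff$ is an abstract $(2,3,5)$-algebra, and we write $[\cdot,\cdot]$ for its bracket.

\subsection{Type $\mathsf{III}$} \label{S:typeIII}

This case was excluded already in \cite{Car1910}, and again in \cite{KT2017}.

\begin{prop} \label{P:III}
If $\ff^0$ is as in $(\mathsf{III})$, then there is a morphism $\ff \to \fg$.
\end{prop}

\begin{proof}
Choose $Y_1,Y_2$ in \eqref{E:basis} to be eigenvectors of $\ad_T$. Then $T,Y_1,\dots,Y_5$ have eigenvalues $0,1,-3,-2,-1,-5$. So the only brackets of the $Y_i$ that can be non-zero, besides those in \eqref{E:basis}, are $[Y_1,Y_4] = \alpha T$ and $[Y_3,Y_4] = \beta Y_2$. Applying $\ad_{Y_1}$ to $[Y_2,Y_4] = 0$ gives $\beta = -3\alpha$. Applying it to $[Y_3,Y_4] = \beta Y_2$ gives $\beta = 2\alpha$. Hence $\alpha = \beta = 0$ and $\ff \cong \gr(\ff) \subset \fg$.
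\end{proof}

\subsection{Type $\sfN$} \label{S:typeN}

\subsubsection{Isotropy with a semisimple element}

\begin{prop} \label{P:Ns}
If $\ff^0$ is as in $(\sfN_s)$, then there is a morphism from $\ff$ to some $\fn(q)$. If $\dim\ff = 7$, it is an isomorphism, and $\ff$ determines $q$ exactly up to rescaling.
\end{prop}

\begin{proof}
On $\gr(\ff)$, the eigenvalues of $\ad_T$ are $0,1,2$, with multiplicities $2,d,1$, where $d = \dim\ff-3$. The generalized kernel of $\ad_T$ in $\ff$ is $\langle T,X \rangle$ for some $X \in \ff^{-1}$, and $[T,X] \in \langle T \rangle$. Since $\ad_T$ has non-zero trace and $\ad_{[T,X]}$ does not, $[T,X] = 0$.

Put $A := \ad_X$. Let $v := N$ if $d=4$, and let $v \in \ff^{-1}$ be an eigenvector of $\ad_T$ with eigenvalue $1$ if $d=3$. By \eqref{E:basis}, the eigenspace decomposition of $\ad_T$ is
\[
\ff = \langle T,X \rangle \oplus V \oplus \langle U \rangle, \qquad V = \langle v,Av,\dots,A^{d-1}v \rangle.
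\]
Add a multiple of $T$ to $X$ so that $AU = 0$. Then $[u,u'] = \omega(u,u')U$ defines a non-zero $A$-invariant skew form on $V$. Let $\chi$ be the characteristic polynomial of $A|_V$, and put $w_j := \omega(v,A^jv)$. Invariance gives
\[
\omega(A^iv,A^jv) = (-1)^iw_{i+j}, \qquad w_0 = w_2 = 0.
\]
So $\omega$ is determined by $\chi$ and the $w_j$ with $j<d$ odd.

Let $d=4$. Then $w_1 = 0$, because $[\ff^0,\ff^{-1}] \subset \ff^{-1}$. Hence $w_3 \neq 0$, and the Gram matrix of $\omega$ is anti-triangular and invertible. Thus $A|_V \in \mathfrak{sp}(V,\omega)$, so $\chi(t) = q(t^2)$ for some $q$. The map $A^jv \mapsto t^j$ identifies $V$ with $V_q$ and $\omega$ with $w_3\omega_q$. Rescaling $U$ gives $\ff \cong \fn(q)$.

Replacing $X$ by $\mu X$ rescales $q$ with $\lambda = \mu^2$. There is no other freedom. Indeed, $\langle U \rangle$ is the centre of $[\ff,\ff] = V \oplus \langle U \rangle$, the condition $[X,U] = 0$ fixes $X$ modulo $[\ff,\ff]$ up to a factor, and $\chi$ is the characteristic polynomial of $X$ on $[\ff,\ff]/\langle U \rangle$.

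Let $d=3$. The kernel of $\omega$ is an $A$-invariant line, and $A$ is trace-free on the quotient. So $\chi(t) = (t-\alpha)(t^2-\beta)$. Take $q(t) = (t-\alpha^2)(t-\beta)$. Then $A^jv \mapsto t^j(t+\alpha)$ identifies $V$ with the ideal $(t+\alpha)V_q$. As $\omega_q(t+\alpha,t(t+\alpha)) = -1$, it identifies $\omega$ with $-w_1\omega_q$. Rescaling $U$ gives a morphism $\ff \to \fn(q)$.
\end{proof}

\subsubsection{Nilpotent isotropy}

This is the branch in which Cartan's list is incomplete. We use Morozov's lemma \cite[Ch.~III, \S11]{Jac1962}: {\em if $E,H$ are non-zero elements of a finite-dimensional Lie algebra $\ff$ of characteristic zero with $[H,E] = 2E$ and $H \in [E,\ff]$, then there is $F \in \ff$ with $[E,F] = H$ and $[H,F] = -2F$.}

\begin{prop} \label{P:Nn}
If $\ff^0$ is as in $(\sfN_n)$, then $\ff \cong \fm(8)$, or there is a morphism from $\ff$ to $\fg$ or to some $\fn(q)$.
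\end{prop}

\begin{proof}
Choose $X$ with $\ff^{-1} = \langle N,X,[N,X] \rangle$. Then $[N,[N,X]] = \tau N$ for some $\tau \in \bbC$.

\medskip
\noindent\framebox{$\tau \neq 0$} Rescale $X$ so that $E := N$ and $H := [E,X]$ satisfy $[H,E] = 2E$. Morozov's lemma gives an $\fsl_2$-triple $(E,H,F)$, and $X-F \in \ker\ad_E$. Let $W$ be an $\fsl_2$-invariant complement to $\langle E,H,F \rangle$ in $\ff$, so $\dim W = 3$.

The kernel of $\ad_E$ contains $E$, $Y := [H,X]+2X$ and $[H,Y]$. These are independent by \eqref{E:basis}, so $W$ is reducible. If $W$ were a trivial module, then $\ff^{-1}$ would generate a subalgebra of dimension at most $4$. Hence $W = \langle Q_+,Q_- \rangle \oplus \langle U \rangle$, with $\fsl_2$ acting as in $\fm(\varepsilon)$. By Schur's lemma,
\[
[Q_+,Q_-] = \varepsilon U, \qquad [U,Q_\pm] = \gamma Q_\pm,
\]
and the Jacobi identity for $U,Q_+,Q_-$ gives $\gamma\varepsilon = 0$.

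Modulo $E$, we have $X = F+\alpha Q_++\beta U$. If $\alpha = 0$, then $\ff^{-1}$ lies in the subalgebra $\langle E,H,F,U \rangle$. If $\beta = 0$, then $\ff^{-2} \subset \langle E,H,F,Q_+ \rangle$, and brackets of these elements do not produce $U$. Both contradict \eqref{E:basis}. So after rescaling $Q_\pm$ and $U$, we have $\ff^{-1} = \langle E,H,F+Q_++U \rangle$.

If $\varepsilon \neq 0$, then $\gamma = 0$ and $\ff = \fm(\varepsilon)$. In the basis $(\mu^{-1}E,H,\mu F,\mu Q_+,\mu^2Q_-,\mu U)$, the constant $\varepsilon$ becomes $\mu^2\varepsilon$. Thus $\ff \cong \fm(8)$.

If $\varepsilon = 0$, a homomorphism $\ff \to \fg$ is given by
\[
(E,H,F,Q_+,Q_-,U) \mapsto (f_{01},\,-h,\,e_{01},\,-2f_{32},\,2f_{31},\,f_{21}-\tfrac\gamma3\sfZ_1).
\]
Its composition with $\exp(-\ad_{f_{11}})$ is a morphism, since it sends $E$, $H$ and $F+Q_++U$ to $f_{01}$, $f_{11}-h$ and $f_{10}+e_{01}+\frac\gamma3(f_{11}-\sfZ_1)$.

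\medskip
\noindent\framebox{$\tau = 0$} Put $A := \ad_X$, $N_i := A^iN$ and $U := [N_1,N_2]$. By \eqref{E:basis}, $X,N_0,\dots,N_3,U$ is a basis of $\ff$. Write $N_4 = \alpha X+\beta U+\sum_{i=0}^3 r_iN_i$. Applying the derivation $A$ to $[N_0,N_1] = 0$ and to the definition of $U$, we find in turn
\[
[N_0,N_2] = 0, \qquad [N_0,N_3] = -U, \qquad [N_1,N_3] = AU, \qquad [N_0,N_4] = -2AU.
\]
As $N_0$ commutes with $N_1$ and $N_2$, we have $[N_0,U] = 0$. So the last relation reads $2AU = \alpha N_1+r_3U$. Now apply $A$ three times to $[N_0,U] = 0$, and once to $[N_1,N_3] = AU$:
\begin{gather*}
[N_1,U] = [N_2,U] = 0, \qquad [N_3,U] = \tfrac\alpha2 U,\\
[N_2,N_3] = A^2U-[N_1,N_4] \equiv \tfrac{3\alpha}2 N_2 \mod \langle N_1,U \rangle.
\end{gather*}
On the other hand, $[N_3,U] = [[N_3,N_1],N_2]+[N_1,[N_3,N_2]] = -\frac\alpha2 U-\frac{3\alpha}2 U$. Hence $\alpha = 0$.

The relations above now show that $AU$ and all $[N_i,N_j]$ lie in $\langle U \rangle$, and that $[N_i,U] = 0$. Replacing $X$ by $X+\beta N$ leaves $N_0,\dots,N_3$ unchanged and subtracts $\beta U$ from $N_4$, so we may assume $\beta = 0$. Then $\ff$ is graded, with $X$, $N_i$, $U$ in degrees $0,1,2$. The grading derivation $T$ preserves the filtration. Adjoining it to $\ff$ and to $\ff^0$ gives a $(2,3,5)$-algebra with isotropy as in $(\sfN_s)$, and Proposition \ref{P:Ns} applies.
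\end{proof}

\subsection{Type $\sfD$} \label{S:typeD}

\begin{prop} \label{P:D}
If $\ff^0$ is as in $(\sfD)$, then $\ff \cong \fd(q)$, and $\ff$ determines $q$ exactly up to rescaling.
\end{prop}

\begin{proof}
Let $E,F \in \ff^{-1}$ be eigenvectors of $\ad_T$ with eigenvalues $1,-1$, and put $C := [E,F]$. By \eqref{E:basis}, $\ff$ is the sum of the eigenspaces
\[
W_1 = \langle E,tE \rangle, \qquad W_0 = \langle T,C \rangle, \qquad W_{-1} = \langle F,tF \rangle,
\]
where $t$ denotes the operator $\pm\ad_C$ on $W_{\pm1}$. All three are abelian. So for $u \in W_1$ and $v \in W_{-1}$, the Jacobi identity gives
\[
[tu,v] = [u,tv], \qquad [[u,F],E] = tu, \qquad [[E,v],F] = -tv.
\]
Write $[tE,F] = [E,tF] = \alpha C+\beta T$. Bracketing this with $E$ and with $F$ shows that $t^2 = \alpha t+\beta$ on both $W_1$ and $W_{-1}$. The only remaining bracket is $[tE,tF] = [t^2E,F]$. So, on writing $T = H$ and $C = tH$, we have the brackets of $\fd(q)$ for $q = t^2-\alpha t-\beta$.

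The only choices were the sign of $T$ and the scales of $E$ and $F$. Replacing $(T,E,F)$ by $(-T,F,E)$ does not change $t$. Rescaling $E$ or $F$ by $\lambda$ multiplies $t$ by $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}} \label{S:proof}

Let $\ff$ be a non-flat multiply-transitive algebraic model. By Lemma \ref{L:iso} and Propositions \ref{P:models}--\ref{P:D}, there is a morphism $\ff \to \ff'$, where $\ff'$ is $\fg$ or a model of Table \ref{F:models}. By Lemma \ref{L:rigid}, $\ff'$ is not flat. This excludes $\fg$ and $b=0$, and by \eqref{E:scale} we may take $b=1$. By Lemma \ref{L:rigid} again, some $p \in P$ carries $\ff$ to a subalgebra of $\ff'$. If $\ff$ is maximal, then $p \cdot \ff = \ff'$.

Conversely, the listed models are non-flat and multiply-transitive. A larger model would have the same curvature, so by Lemma \ref{L:iso} it would be 7-dimensional with a quadruple root. This is impossible for $\sfN.7_c$ by dimension, and for $\sfD.6_a$ by root type. It is impossible for $\sfN.6$ by Proposition \ref{P:Ns}, because $\fn(q)$ is solvable and $\fm(8)$ is not. So all the listed models are maximal.

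The three rows differ in dimension or root type. Within a row, $P$-equivalence is the same as isomorphism of $(2,3,5)$-algebras, by Lemma \ref{L:rigid}. By Propositions \ref{P:Ns} and \ref{P:D} it is therefore given by \eqref{E:scale}, and $b=1$ is preserved exactly for $\lambda = \pm1$. \qed

\begin{example}
For two spheres with ratio of radii $\rho > 1$ rolling on each other, \cite{BM2009} gives $\ff = \fso(3) \times \fso(3)$, $\ff^0 = \langle (\mathbf k,\mathbf k) \rangle$ and $\ff^{-1} = \ff^0+\langle (\mathbf i,-\rho\mathbf i),(\mathbf j,-\rho\mathbf j) \rangle$. After complexifying, the element $C$ of Proposition \ref{P:D} is a multiple of $(\mathbf k,\rho^2\mathbf k)$. So the roots of $q$ are in the ratio $1:\rho^2$. Hence $b=0$ exactly when $\rho = 3$, which recovers Bryant's observation that this is the flat case.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
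\section{Real forms} \label{S:real}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite[\S6]{The2022}, a real form of an algebraic model $\ff$ is given by an anti-involution of $\fg$ that preserves $\fp$, $\ff$ and $[\cdot,\cdot]_\ff$, taken up to conjugation by automorphisms of the model. Apply Lemma \ref{L:rigid} to $\ff$ and to its complex conjugate with respect to the basis of \S\ref{S:G2}. It shows that each linear or antilinear automorphism of the $(2,3,5)$-algebra $\ff$ extends uniquely to one of $(\fg,\fp)$. So it is enough to list the real forms of the $(2,3,5)$-algebras.

For real $q$ and $\varepsilon$, the definitions of \S\ref{S:families} make sense over $\bbR$ and give $\fn_\bbR(q)$, $\fm_\bbR(\varepsilon)$ and $\fd_\bbR(q)$. Let $\widetilde\fd_\bbR(q) \subset \fd(q)$ be the fixed algebra of the anti-involution that commutes with $t$ and sends $(E,H,F)$ to $(F,-H,E)$. We parametrize $q$ as in Proposition \ref{P:models}.

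\begin{theorem}
The real forms of the models in Theorem \ref{T:main} are the following, without repetition, where $b = \pm1$:
\[
\fn_\bbR(q) \ \ (c \in \bbR), \qquad \fm_\bbR(\pm1), \qquad \fd_\bbR(q) \ \ (a \geq 0), \qquad \widetilde\fd_\bbR(q) \ \ (a \in \bbR).
\]
\end{theorem}

\begin{proof}
A real form of $\sfN.7_c$ has an isotropy element of trace $1$ on $\ff^{-1}/\ff^0$, which serves as $T$. The proof of Proposition \ref{P:Ns} then works over $\bbR$. It gives $\fn_\bbR(q)$, with the freedom \eqref{E:scale} for $\lambda = \mu^2 > 0$.

For $\sfN.6$, the proof of Proposition \ref{P:Nn} gives $\fm_\bbR(\varepsilon)$, with the freedom $\varepsilon \mapsto \mu^2\varepsilon$. There is no other freedom. Indeed, once $E$ is chosen, $H \in \ff^{-1}$ is unique up to the automorphisms $\exp(\bbR\ad_E)$. The pair $(E,H)$ determines $F$, and determines $X$ modulo $E$. Then $Q_+$ and $U$ are the components of $X$ of $H$-weights $1$ and $0$.

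An anti-involution $\psi$ of $\sfD.6_a$ satisfies $\psi(T) = \pm T$. If $\psi(T) = T$, then Proposition \ref{P:D} works over $\bbR$ and gives $\fd_\bbR(q)$, with the freedom \eqref{E:scale} for $\lambda \in \bbR^\times$. If $\psi(T) = -T$, choose $F = \psi(E)$ in that proof. Then $\psi(C) = -C$, so $\psi$ commutes with $t$. Hence $q$ is real and we obtain $\widetilde\fd_\bbR(q)$. The remaining freedom $(E,F) \mapsto (\mu E,\bar\mu F)$ gives \eqref{E:scale} with $\lambda = |\mu|^2 > 0$.
\end{proof}

This is the list of \cite[Thm.~6.1]{The2022}. The anti-involutions $\psi_\zeta$ and $\widetilde\psi_\zeta$ used there ($\zeta^4 = 1$) send $X_1$ to $\zeta X_1$ and $\zeta X_2$ respectively. They give our untilded and tilded forms, with parameters $(\zeta c,\zeta^2)$ or $(\zeta a,\zeta^2)$. The two anti-involutions of $\sfN.6$ listed there give $\fm_\bbR(\pm1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
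\end{document}
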